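\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Gs}{\Gamma_{\rm shock}}
\newcommand{\Gw}{\Gamma_{\rm wedge}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}
\newcommand{\Gsy}{\Gamma_{\rm sym}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\h}{\mathbf h}
\newcommand{\vv}{\mathbf v}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\nw}{\boldsymbol\nu_{\rm w}}
\newcommand{\tw}{\theta_{\rm w}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Uniform convexity of transonic shocks]{Uniform Convexity of
Self-Similar Transonic Shocks for Potential Flow without the Cone Condition}
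\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shape of a transonic shock separating a constant state from a
pseudo-subsonic self-similar potential flow. Chen, Feldman, and Xiang proved
that such a shock is strictly convex under a global cone condition, and that
its curvature does not vanish under four further conditions on the fixed
boundary. We remove the four further conditions, and we replace the cone
condition by a graph condition together with local conditions at the two
endpoints. When a velocity component has no local minimum on the fixed
boundary, the graph condition is needed only at the endpoints. We also give a
second criterion in terms of the direction of the velocity. It implies that
every regular shock reflection-diffraction configuration and every
Prandtl-Meyer configuration has a uniformly convex shock. Thus the
monotonicity properties assumed in the definitions of admissible solutions of
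these problems hold automatically.
\end{abstract}

\keywords{Transonic shock, free boundary, uniform convexity, potential flow,
shock reflection-diffraction, Prandtl-Meyer reflection}
\subjclass[2020]{35R35, 35M12, 35L67, 76H05}
\maketitle

\section{Introduction}

The subject of this paper is the shape of transonic shocks in two-dimensional
self-similar potential flow. Behind such a shock the potential solves a
quasilinear elliptic equation. On the shock it satisfies two Rankine-Hugoniot
conditions, so the shock is a free boundary. Experiments and computations
show convex shocks (see the references in \cite{CFX}), and convexity is the
geometric input of the uniqueness theory for shock reflection \cite{CFX2}.

Global regular reflections were constructed by Chen-Feldman \cite{CF1,CF2},
and Prandtl-Meyer reflections by Elling-Liu \cite{EL} and Bae-Chen-Feldman
\cite{BCF}. The solutions in \cite{CF2,BCF} belong to classes of
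\emph{admissible solutions}. Their definitions require the difference of the
potentials behind and ahead of the shock to be monotone in a cone of
directions. Chen-Feldman-Xiang \cite{CFX} expressed this requirement as a cone
condition (A5) on the shock. They proved that (A5), together with a condition
(A6) on the extrema of one velocity component on the fixed boundary, makes the
shock strictly convex, with possibly isolated zeros of the curvature
\cite[Theorem 2.1]{CFX}. They excluded these zeros under four more conditions
(A7)--(A10), which involve all velocity components \cite[Theorem 2.3]{CFX}.
For the two reflection problems, they showed that convexity and monotonicity
are equivalent \cite[Theorems 7.4 and 7.7]{CFX}. This leaves open whether
there are reflection solutions with neither property. The later works
\cite{CFX2,CF3,CCHLW} use the results in this form, and we know of no stronger
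ones.

We obtain the following improvements.
\begin{enumerate}[\rm (i)]
\item The hypotheses of \cite[Theorem 2.1]{CFX} already imply that the
curvature is positive. Conditions (A7)--(A10) are not needed
(Corollary \ref{cor:main}).
\item The cone condition can be replaced by the condition that the shock be a
graph and a local condition at each endpoint. In case (iii) of (A6), which is
the one used in the applications of \cite{CFX}, no assumption on the shape of
the shock away from its endpoints remains (Theorem \ref{thm:main}).
\item In both reflection problems, every solution with the usual structure and
the entropy condition has a uniformly convex shock and is admissible
(Theorems \ref{thm:RR} and \ref{thm:PM}). In particular, convexity or
monotonicity need not be assumed in the uniqueness theorem of \cite{CFX2}.
\end{enumerate}

The proofs start from the fact that the whole Hessian of the potential
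vanishes wherever the curvature of the shock does. Near such a point, a
velocity component exceeds its value at the point in some sectors and falls
below it in others. We determine the order of these sectors and continue each
of them to a local extremum on the boundary. The order in which the extrema
appear then contradicts the hypotheses. For (iii), we apply this argument to
the direction of the velocity relative to the state ahead of the shock. This
direction has no local extremum on the shock or on the wedge.

Several ingredients are taken from earlier work. Relations between the
curvature and the extrema of velocity components appear in \cite{EL,CF2,CFX}.
Our Lemmas \ref{lem:Q}, \ref{lem:ext}, and \ref{lem:par} are versions of
\cite[Lemmas 3.1, 3.4, and 3.5]{CFX}, proved here without the cone condition.
Our cuts are a continuous version of the minimal and maximal chains of
\cite{CFX}. Nodal sectors at critical points are a classical tool \cite{HW}.
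Curves of constant gradient direction have long been used to study free
boundaries with constant speed; see Gilbarg \cite{Gi} and Lancaster \cite{La}.
On a self-similar shock the speed is not constant, but depends on the position
and on the normal.

In \S 2 we formulate the free boundary problem and state the main theorems.
The basic lemmas are collected in \S 3. Theorem \ref{thm:main} is proved in
\S 4 and Theorem \ref{thm:angle} in \S 5. The two reflection problems are
treated in \S 6.

As in \cite{CFX}, \emph{uniformly convex} means that the curvature is positive
on the relative interior of the shock, the sign being that for which the
boundary of a disk has positive curvature.

\section{The Potential Flow Equation and the Main Theorems}

\subsection{The equation and the shock conditions}
Let $\gamma>1$. In the self-similar variables $\xi=(\xi_1,\xi_2)$, the
pseudo-potential $\varphi$, the density $\rho$, and the sound speed $c$ satisfy
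\begin{equation}\label{eq:pf}
\operatorname{div}(\rho D\varphi)+2\rho=0,\qquad
c^2=\rho^{\gamma-1}
=\rho_0^{\gamma-1}-(\gamma-1)\big(\varphi+\tfrac12|D\varphi|^2\big).
\end{equation}
After translating $\xi$ and adding a constant to $\varphi$, we may assume that
the constant state ahead of the shock is $\varphi_0=-\frac12|\xi|^2$, with
density $\rho_0>0$ and sound speed $c_0$. Put $\phi=\varphi-\varphi_0$, so that
$D\phi$ is the velocity relative to that state. Then
\begin{equation}\label{eq:phi}
\sum_{i,j=1}^2a_{ij}\phi_{ij}=0,\qquad
a_{ij}=c^2\delta_{ij}-\varphi_i\varphi_j .
\end{equation}
This equation is elliptic where $|D\varphi|<c$. On a shock with unit normal
$\n$, the Rankine-Hugoniot conditions are
\begin{equation}\label{eq:RH}
\phi=0,\qquad \rho\,D\varphi\cdot\n=\rho_0D\varphi_0\cdot\n .
\end{equation}
The problem is invariant under the rotations and reflections that fix the
origin.

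\subsection{General framework and main theorems}
We write $\cC^0$ for the relative interior of an arc $\cC$. It is empty if
$\cC$ is a single point.

\medskip\noindent{\bf Framework (B).}
\begin{enumerate}[\rm (B1)]
\item $\Omega$ is the bounded domain enclosed by a Jordan curve. The shock
$\Gs\subset\partial\Omega$ is a closed $C^1$ arc with endpoints $A\ne B$, and
$\Gs^0$ is $C^2$. The \emph{fixed boundary} is the closed arc
$\Gamma=\partial\Omega\setminus\Gs^0$.
\item $\phi\in C^1(\Ob)\cap C^2(\Omega\cup\Gs^0)$ solves \eqref{eq:phi} in
$\Omega$ and \eqref{eq:RH} on $\Gs$. The equation is elliptic in
$\Omega\cup\Gs^0$, and $D\phi$ is not constant.
\item The entropy condition holds: $\rho>\rho_0$ and $D\phi\cdot\n>0$ on $\Gs$,
where $\n$ is the \emph{outer} unit normal of $\Omega$.
\end{enumerate}

\medskip
These conditions follow from Framework (A) and (A1)--(A4) of \cite{CFX}. The
ellipticity may degenerate anywhere on $\Gamma$.

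Orient $\partial\Omega$ counterclockwise. Denote by $(X,Y)$ and $[X,Y]$ the
open and closed arcs running from $X$ to $Y$, and label the endpoints so that
$\Gs=[A,B]$. With $s$ the arclength on $\Gs$ and $\theta$ continuous, write
\[
\n=(\cos\theta,\sin\theta),\qquad
\bt=\frac{d\xi}{ds}=(-\sin\theta,\cos\theta),\qquad
\kappa=\frac{d\theta}{ds}.
\]
Local extrema are always relative to $\Ob$ and need not be strict.

\begin{thm}\label{thm:main}
Assume Framework {\rm (B)}. Let $\e$ be a unit vector, let
$w=\phi_\e=D\phi\cdot\e$, and let $\Sigma\subset\Gamma$ be a closed arc or a
single point. Suppose that
\begin{enumerate}[\rm (H1)]
\item $w$ has no local maximum on $\Gamma\setminus\Sigma$ and no local minimum
on $\Sigma^0$;
\item either $w>0$ on $\Gs$, or $\Sigma=\Gamma$ and $w>0$ at $A$ and $B$.
\end{enumerate}
Then $w>0$ on $\Gs$, and the set $\{\kappa>0\}\subset\Gs^0$ is connected or
empty. Suppose also that
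\begin{enumerate}[\rm (H3)]
\item each of the points $A,B$ has at least one of these properties:
\begin{enumerate}[\rm (a)]
\item it is a limit of points at which $\kappa>0$;
\item it belongs to $\Sigma$ and is not a local minimum point of $w$.
\end{enumerate}
\end{enumerate}
Then $\kappa>0$ everywhere on $\Gs^0$.
\end{thm}

On the shock, $w$ has the sign of $\e\cdot\n$. So the conclusion says that
$\Gs$ is the graph, in the direction $\e$, of a function $f$ with $f''<0$
between the endpoints.

To compare this with \cite{CFX}, we recall the two remaining hypotheses of
their Theorem 2.1. Let $\bt_A=\bt(A)$, $\bt_B=-\bt(B)$, and
$Con=\{a\bt_A+b\bt_B: a,b>0\}$. Let $\Gamma^0$ be split into two arcs
$\Gamma_1$ and $\Gamma_2$, adjacent to $A$ and $B$ respectively, one of which
may be empty.
\begin{itemize}
\item[(A5)] $\bt_A\ne\pm\bt_B$, and $(P+Con)\cap\Omega=\emptyset$ for all
$P\in\Gs$.
\item[(A6)] For some $\e\in Con$, one of three cases occurs:
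(i) $\Gamma_1\neq\emptyset$, and $\phi_\e$ has neither a local maximum on
$\Gamma_1^0\cup\{A\}$ nor a local minimum on $\Gamma_2^0$;
(ii) the same holds with $(\Gamma_1,A)$ and $(\Gamma_2,B)$ interchanged;
(iii) $\phi_\e$ has no local minimum on $\Gamma^0$.
\end{itemize}

\begin{cor}\label{cor:main}
Assume Framework {\rm (B)}. Then $\kappa>0$ on $\Gs^0$ in each of the following
cases:
\begin{enumerate}[\rm (i)]
\item {\rm (A5)} and {\rm (A6)} hold;
\item for some unit vector $\e$, the function $\phi_\e$ is positive at $A$ and
$B$ and has no local minimum on $\Gamma$.
\end{enumerate}
\end{cor}

Part (i) strengthens both Theorem 2.1 and Theorem 2.3 of \cite{CFX}.

\begin{rem}
Alternative (a) in (H3) is necessary for the conclusion, and (H3) cannot be
omitted. Take an analytic arc with $\kappa<0$ through a point $(p,0)$,
$p>c_0$, with $\n=(1,0)$ there. The flow behind a normal shock is
pseudo-subsonic, so the Cauchy-Kovalevskaya theorem gives an elliptic solution
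of \eqref{eq:phi}--\eqref{eq:RH} near this point that satisfies (B3). For
$\e=(1,1)/\sqrt2$, formula \eqref{eq:H} below shows that $w$ is strictly
monotone along a short piece of the arc, and $w>0$ there. Close this piece by
a curve on which $w$ is also strictly monotone. Then (H1)--(H2) hold with
$\Sigma=\Gamma$, but the shock is concave.
\end{rem}

The second theorem concerns the direction of the velocity. If $D\phi\ne0$ on
$\Ob$, there is $\Theta\in C(\Ob)$ such that
\[
D\phi=|D\phi|(\cos\Theta,\sin\Theta).
\]
Since $D\phi$ is a positive multiple of $\n$ on $\Gs$, we may take
$\theta=\Theta$ there.

\begin{thm}\label{thm:angle}
Assume Framework {\rm (B)}, and let $D\phi\neq0$ on $\Ob$. Let $K\subset\Gamma$
contain $A$, $B$, and all local extremum points of $\Theta$ on $\Gamma$.
Suppose that $\Theta|_K$ is nonincreasing or nondecreasing along $\Gamma$.
Then
\begin{enumerate}[\rm (i)]
\item in $\Omega\cup\Gs^0$, the values of $\Theta$ lie strictly between
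$\Theta(A)$ and $\Theta(B)$;
\item $\kappa$ has no zero on $\Gs^0$ and has the sign of
$\Theta(B)-\Theta(A)$;
\item $\det D^2\phi<0$ in $\Omega\cup\Gs^0$.
\end{enumerate}
\end{thm}

\section{Basic Properties of Solutions}

Framework (B) is assumed in \S 3--\S 5. We put $H=D^2\phi$ and, on the shock,
$p=\xi\cdot\n$ and $q=D\phi\cdot\n$. In this section $\e$ is an arbitrary unit
vector and $w=\phi_\e$.

\subsection{The shock relation and local extrema}

\begin{lem}\label{lem:Q}
There is a real analytic function $Q$ on $(c_0,\infty)$, with $Q>0$ and
$Q'>0$, such that
\begin{equation}\label{eq:Q}
p>c_0,\qquad D\phi=q\,\n,\qquad q=Q(p)\qquad\text{on }\Gs .
\end{equation}
The curve $\Gs^0$ is real analytic, and $\phi$ is real analytic in $\Omega$ up
to $\Gs^0$.
\end{lem}

\begin{proof}
Since $\phi=0$ on $\Gs$, we have $D\phi=q\n$. Put
$x=(\rho_0/\rho)^2\in(0,1)$. By \eqref{eq:RH}, $\rho(p-q)=\rho_0p$. Hence
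$q=p(1-\sqrt x)$, and $p>0$. The Bernoulli law in \eqref{eq:pf} gives
$\rho^{\gamma-1}-\rho_0^{\gamma-1}=\frac{\gamma-1}2\,p^2(1-x)$, that is,
\[
p^2=\frac{2c_0^2}{\gamma-1}\,\frac{x^{-(\gamma-1)/2}-1}{1-x}
=c_0^2\int_0^1\big(1-t(1-x)\big)^{-(\gamma+1)/2}\,dt .
\]
The right side is analytic in $x$, has negative derivative, and maps $(0,1)$
onto $(c_0^2,\infty)$. So $x$ is an analytic decreasing function of $p$, and
$Q(p)=p(1-\sqrt{x(p)})$ has the stated properties.

Interior analyticity is classical. At the shock we use the theorem of
Kinderlehrer-Nirenberg \cite[Theorem 2]{KN}, as in \cite[Lemma 3.5]{CFX}. Let
$u$ solve an analytic elliptic equation and be $C^2$ up to a $C^1$ boundary
arc. Suppose that $u=0$, $Du\ne0$, and $G(\xi,Du)=0$ on the arc, where
$G(\xi,\vv)$ is analytic and $D_\vv G\cdot\n\neq0$. The theorem states that
the arc is analytic, and its proof shows that $u$ is analytic up to the arc.
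Here $G=|\vv|-Q(\xi\cdot\vv/|\vv|)$, and $D_\vv G\cdot\n=1$ at $\vv=q\n$.
\end{proof}

At every point where \eqref{eq:phi} is elliptic, the equation implies that
\begin{equation}\label{eq:det}
\text{either }H=0\text{ or }\det H<0 .
\end{equation}
Since $D\phi$ is not constant, $H$ vanishes to at most finite order at each
point of $\Omega\cup\Gs^0$. By \eqref{eq:det}, $Dw=H\e$ vanishes only where
$H$ does. Thus $w$ is not constant on any open set.

Differentiate \eqref{eq:Q} along the shock, using $\n'=\kappa\bt$ and
$p'=\kappa\,\xi\cdot\bt$. This gives
\begin{equation}\label{eq:H}
H\bt=\kappa\,\h,\qquad \h:=q\,\bt+Q'(p)(\xi\cdot\bt)\,\n .
\end{equation}
In view of \eqref{eq:det}, $\kappa=0$ at a point of $\Gs^0$ if and only if
$H=0$ there. We will also use an identity for invertible symmetric $2\times2$
matrices $G$:
\begin{equation}\label{eq:alg}
G\e=\lambda\n\quad\Longrightarrow\quad
\e\cdot\n=\lambda\,\n\cdot G^{-1}\n=\lambda\,\frac{\bt\cdot G\bt}{\det G}.
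\end{equation}

\begin{lem}\label{lem:ext}
\begin{enumerate}[\rm (i)]
\item $w$ has no local extremum in $\Omega$.
\item At a local minimum of $w$ on $\Gs^0$ we have $\kappa w>0$. At a local
maximum of $w$ on $\Gs^0$ we have $\kappa w<0$.
\item Let $L\subset\Gamma$ be an open straight segment on which the normal
derivative of $\phi$ is constant. Suppose that $\phi\in C^2(\Omega\cup L)$ and
that \eqref{eq:phi} is elliptic on $L$. If $\e$ is not normal to $L$, then $w$
has no local extremum on $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotate so that $\e=(1,0)$. Dividing \eqref{eq:phi} by $a_{22}$ and
differentiating, we get
\[
\partial_1\Big(\frac{a_{11}}{a_{22}}w_1+\frac{2a_{12}}{a_{22}}w_2\Big)+w_{22}=0 .
\]
This is a linear elliptic equation with no term of order zero. Its
coefficients are continuous up to $\Gs^0$, and up to $L$ in case (iii). The
strong maximum principle gives (i).

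At a local minimum on $\Gs^0$, Hopf's lemma gives $H\e=Dw=\lambda\n$ with
$\lambda<0$. Hence $\det H<0$ and $\kappa\neq0$. By
\eqref{eq:H}--\eqref{eq:alg},
\[
w=q\,\e\cdot\n=\frac{\lambda\kappa q^2}{\det H},
\]
so $\kappa w>0$. At a local maximum, $\lambda>0$. This proves (ii).

Let $\mathbf t$ be a unit tangent to $L$. The boundary condition gives
$H\mathbf t=\mu\mathbf t$ for a scalar $\mu$. At a local extremum on $L$, we
have $0=Dw\cdot\mathbf t=\mu\,\e\cdot\mathbf t$. So $H\mathbf t=0$, and $H=0$
by \eqref{eq:det}. This contradicts Hopf's lemma.
\end{proof}

\subsection{Parallel tangents}

\begin{lem}\label{lem:par}
Let $P\in\Gs^0$ and $\kappa(P)\ne0$. Move along $\Gs$ from $P$ in either
direction, and suppose that $P_*$ is the first point whose tangent is parallel
to the tangent at $P$.
\begin{enumerate}[\rm (i)]
\item If $\kappa(P)<0$, then $\n(P_*)=\n(P)$ and $q(P_*)>q(P)$.
\item If $\kappa(P)>0$ and $\n(P_*)=\n(P)$, then $q(P_*)<q(P)$.
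\end{enumerate}
\end{lem}

\begin{proof}
The function $F(s)=\xi(s)\cdot\n(P)$ has $F'=0$ and $F''=-\kappa$ at $P$, and
it has no critical point strictly between $P$ and $P_*$. If $\kappa(P)<0$,
then $P_*\cdot\n(P)>p(P)>0$. Since $\n(P_*)=\pm\n(P)$ and $p(P_*)>0$, the sign
is plus and $p(P_*)>p(P)$. In case (ii), $p(P_*)=P_*\cdot\n(P)<p(P)$. Now use
$Q'>0$.
\end{proof}

The next lemma is what frees us from assuming that the shock is a graph.

\begin{lem}\label{lem:pos}
Suppose that $w(A)>0$ and $w(B)>0$. If $w$ attains its minimum over $\Ob$ at a
point of $\Gs$, then $w>0$ on $\Ob$.
\end{lem}

\begin{proof}
Rotate so that $\e=(1,0)$; then $w=q\cos\theta$ on $\Gs$. Suppose that the
minimum is nonpositive and is attained at $P\in\Gs^0$. By Lemma
\ref{lem:ext}(ii), $w(P)<0$ and $\kappa(P)<0$. Normalize $\theta$ so that
$\theta(P)\in(\frac\pi2,\frac{3\pi}2)$.

No other point of $\Gs$ has a tangent parallel to that at $P$, since Lemma
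\ref{lem:par}(i) would give $w(P_*)<w(P)$. Consequently
\[
\theta(P)-\pi<\theta(B)<\theta(P)<\theta(A)<\theta(P)+\pi .
\]
As $\cos\theta>0$ at both endpoints, $\theta(B)<\frac\pi2$ and
$\theta(A)>\frac{3\pi}2$. Thus $\theta(A)-\theta(B)>\pi$.

On the other hand, $\xi\cdot\n>0$ on $\Gs$. So there is a continuous polar
angle $\vartheta$ of $\xi(s)$ with $|\theta-\vartheta|<\frac\pi2$, and
$\vartheta'=p/|\xi|^2>0$. Hence
$\theta(A)-\theta(B)<\pi+\vartheta(A)-\vartheta(B)<\pi$, a contradiction.
\end{proof}

\begin{lem}\label{lem:arc}
Let $w>0$ on a closed arc $\cC\subset\Gs^0$. Then $w|_\cC$ cannot both attain
its maximum at a point $M$ with $\kappa(M)<0$ and attain its minimum at a
point $N$ with $\kappa(N)>0$.
\end{lem}

\begin{proof}
Suppose that it does. We may assume that $M$ and $N$ are the endpoints of
$\cC$. Since $\e\cdot\n>0$ on $\cC$, points of $\cC$ with parallel tangents
have equal normals. By Lemma \ref{lem:par} and the extremality of $w(M)$ and
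$w(N)$, each of the values $\theta(M)$, $\theta(N)$ is taken only once on
$\cC$. If $M$ precedes $N$, the signs of $\kappa$ then give $\theta<\theta(M)$
on $(M,N]$ and $\theta<\theta(N)$ on $[M,N)$. These inequalities are
incompatible. If $N$ precedes $M$, both are reversed and are again
incompatible.
\end{proof}

\subsection{Zeros of the curvature}
Let $P\in\Omega\cup\Gs^0$, and let $\mathbf d$ be a direction pointing strictly
into $\Omega$ at $P$. We call $\mathbf d$ \emph{ascending} for a function $u$
if $u(P+t\mathbf d)>u(P)$ for all small $t>0$, and \emph{descending} if the
opposite inequality holds. At $P\in\Gs^0$, we order the directions by their
angle with $\bt(P)$, which runs over $(0,\pi)$.

\begin{lem}\label{lem:sectors}
The zeros of $\kappa$ in $\Gs^0$ are isolated. If $P$ is one of them, the
following hold.
\begin{enumerate}[\rm (i)]
\item Let $w(P)>0$. If $\kappa>0$ just after $P$, then $w$ has an ascending
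direction followed by a descending one. If $\kappa>0$ just before $P$, it has
a descending direction followed by an ascending one. If $\kappa>0$ on both
sides, it has three directions in the order ascending, descending, ascending.
\item If $\e=\bt(P)$, then $w$ has three directions that are alternately
ascending and descending, starting with one of the two types.
\end{enumerate}
At a point of $\Omega$ where $H=0$, the function $w$ has four directions that
are alternately ascending and descending in cyclic order.
\end{lem}

\begin{proof}
Let $H$ vanish to order $k\ge1$ at $P\in\Omega\cup\Gs^0$. Let $\Pi(\xi-P)$ be
the homogeneous part of degree $k+2$ of the Taylor series of $\phi$ at $P$.
The terms of degree $k$ in \eqref{eq:phi} give $\sum a_{ij}(P)\Pi_{ij}=0$.
After a real linear change of variables, $\Pi$ is therefore
$\operatorname{Re}(az^{k+2})$, with $z=re^{i\alpha}$ and $a\neq0$. It follows
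that $\det D^2\Pi<0$ away from the origin, and that
\begin{equation}\label{eq:exp}
w-w(P)=\Pi_\e+O(r^{k+2}),\qquad
\Pi_\e=b\,r^{k+1}\sin\big((k+1)\alpha+\beta\big),
\end{equation}
with $b>0$ and $\beta\in(-\pi,\pi]$. This proves the last assertion.

Now let $P\in\Gs^0$, and let $\bt,\n,\h,q$ denote the values at $P$. Composing
with an orthogonal map, we arrange that $\alpha=0$ is the direction $\bt$ and
that $0<\alpha<\pi$ are the inward directions. Their order is then that of
$\alpha$. Let $H_0$ be the matrix $D^2\Pi$ evaluated at the point $\bt$, so
that $\det H_0<0$. Measuring $s$ from $P$, we have $H=s^kH_0+O(|s|^{k+1})$ on
the shock. By \eqref{eq:H},
\[
\kappa=\kappa_0s^k+O(|s|^{k+1}),\qquad H_0\bt=\kappa_0\h,\qquad
\bt\cdot H_0\bt=\kappa_0q,
\]
where $\kappa_0\ne0$ because $H_0$ is invertible. So the zero is isolated.

(i) Let $\kappa>0$ just after $P$, that is, $\kappa_0>0$. We claim that
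$\beta\neq\pi$. Otherwise $\Pi_\e$ vanishes on the ray $\alpha=0$ and has
negative inward derivative there. This means that $H_0\e=\lambda\n$ with
$\lambda>0$. Then \eqref{eq:alg} gives
$\e\cdot\n=\lambda\kappa_0q/\det H_0<0$, contrary to $w(P)>0$.

Thus $|\beta|<\pi$. As $\alpha$ runs over $(0,\pi)$, the phase in
\eqref{eq:exp} runs over $(\beta,\beta+(k+1)\pi)$. This interval contains
$\pi$, where the sine passes from positive to negative values. If $\kappa>0$
on both sides, then $k\geq2$ and the interval contains $2\pi$ as well. The
remaining case follows by a reflection of the plane, which reverses the
orientation of the boundary and preserves $\kappa$.

(ii) For $\e=\bt$, homogeneity gives $(k+1)\Pi_\e(\bt)=\bt\cdot H_0\bt\ne0$.
So $\sin\beta\neq0$, and the range of the phase contains at least two
multiples of $\pi$.
\end{proof}

\subsection{Ascending and descending cuts}

\begin{lem}\label{lem:cut}
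Let $u\in C(\Ob)$ have no local extremum in $\Omega$, and let $\mathbf d$ be an
ascending direction for $u$ at $P\in\Omega\cup\Gs^0$. Then there is a simple
arc $\cL$ from $P$ to a local maximum point $M\in\partial\Omega$ of $u$ with
the following properties. It begins with a segment in the direction
$\mathbf d$, it lies in $\Omega$ apart from its endpoints, and
\[
u(P)<u\le u(M)\qquad\text{on }\cL\setminus\{P\}.
\]
\end{lem}

\begin{proof}
Take a short segment $\sigma=\{P+t\mathbf d:0<t\le t_0\}\subset\Omega$ on which
$u>u(P)$. Let $U$ be the component of $\{\xi\in\Ob:u>u(P)\}$ containing
$\sigma$. By the Schoenflies theorem, $\Ob$ is homeomorphic to a closed disk.
Hence $U$ is relatively open and path connected, and $u=u(P)$ on
$\overline U\setminus U$. The maximum of $u$ over $\overline U$ is therefore
attained at some $M\in U$. This is a local maximum point, so
$M\in\partial\Omega$.

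Join $P+t_0\mathbf d$ to $M$ by a path in $U$. Pushing it slightly toward the
center in the disk model, we may assume that it meets $\partial\Omega$ only at
$M$. The path avoids a neighborhood of $P$, so its union with
$\overline\sigma$ contains the required arc.
\end{proof}

We call $\cL$ an \emph{ascending cut} from $P$, and $M$ its \emph{end}.
\emph{Descending cuts} are the ascending cuts of $-u$; they end at local
minima. A cut from a point of $\Gs^0$ divides $\Omega$ into two Jordan
domains. Comparing values of $u$, we obtain two rules for such cuts.
\begin{enumerate}[\rm (C1)]
\item An ascending and a descending cut from the same point $P$ meet only at
$P$. Hence their ends, read counterclockwise from $P$, occur in the same order
as their initial directions.
\item Let $P\ne P'$ and $u(P')\geq u(P)$. An ascending cut from $P'$ is
disjoint from a descending cut from $P$. If the latter ends at $N$, the former
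ends in whichever of the arcs $(P,N)$, $(N,P)$ contains $P'$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}

If the second alternative in (H2) holds, then $w$ attains its minimum over
$\Ob$ on $\Gs$, by (H1) and Lemma \ref{lem:ext}(i). Lemma \ref{lem:pos} then
applies. So $w>0$ on $\Gs$ in either case. By (H1) and Lemma \ref{lem:ext},
\begin{equation}\label{eq:loc}
\begin{split}
&\text{the local maxima of $w$ lie in }\ \Sigma\cup\{\kappa<0\},\\
&\text{the local minima of $w$ lie in }\
(\Gamma\setminus\Sigma^0)\cup\{\kappa>0\},
\end{split}
\end{equation}
where $\{\kappa<0\}$ and $\{\kappa>0\}$ are subsets of $\Gs^0$. All cuts in
this section are cuts of $w$.

By a \emph{convex arc} we mean a component of $\{\kappa>0\}$. Let
$Z\in\Gs^0$ be an endpoint of a convex arc $I$. By Lemmas
\ref{lem:sectors}(i) and \ref{lem:cut}, we can fix a descending cut from $Z$,
with end $N(Z)$, and an ascending cut leaving $Z$ between $I$ and the
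descending cut, with end $M(Z,I)$. If $Z$ is an endpoint of two convex arcs,
we use the same descending cut for both, as Lemma \ref{lem:sectors}(i) allows.
By (C1),
\begin{equation}\label{eq:ord}
M(Z,I)\in
\begin{cases}
(Z,N(Z))&\text{if $I$ begins at $Z$},\\
(N(Z),Z)&\text{if $I$ ends at $Z$}.
\end{cases}
\end{equation}
The proof has four steps. The first two locate the ends of certain ascending
cuts. The third shows that there is at most one convex arc, and the fourth
uses (H3).

\subsection{Step 1: Ascending cuts that return to the shock}

\begin{lem}\label{lem:return}
Let an ascending cut $\cL$ from $P\in\Gs^0$ end at $M\in\Gs^0$. Then
$w\geq w(P)$ on the subarc $\cC$ of $\Gs$ between $P$ and $M$.
\end{lem}

\begin{proof}
Let $U$ be the domain bounded by $\cL\cup\cC$. The set
$\overline U\setminus\cL$ is relatively open in $\Ob$. Suppose that $w<w(P)$
somewhere on $\cC$. Then the minimum of $w$ over $\overline U$ is attained off
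$\cL$, hence at a local minimum point. This point lies on $\cC$, and
$\kappa>0$ there. The maximum of $w$ over $\overline U$ is attained at $M$ or
off $\cL$. In both cases it is attained at a local maximum point on $\cC$,
where $\kappa<0$. This contradicts Lemma \ref{lem:arc}.
\end{proof}

\subsection{Step 2: Convex arcs with both endpoints in $\Gs^0$}

\begin{lem}\label{lem:inner}
Let $I=(X,Y)$ be a convex arc with $X,Y\in\Gs^0$. Let $Z\in\{X,Y\}$ satisfy
$w(Z)=\max\{w(X),w(Y)\}$. Then $M(Z,I)\in\Sigma$.
\end{lem}

\begin{proof}
By reflection, we may assume that $Z=Y$. Put $M=M(Y,I)$. By \eqref{eq:loc},
there is no local maximum on $[X,Y]$. Since $M(X,I)\in(X,N(X))$, it follows
that $Y\in(X,N(X))$. Rule (C2) now gives $M\in(X,N(X))$, and so
$M\in(Y,N(X))$. Together with \eqref{eq:ord}, this shows that
\[
X,\quad Y,\quad N(Y),\quad M,\quad N(X)
\]
occur on $\partial\Omega$ in this cyclic order.

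Suppose that $M\in\Gs^0$. The subarc of $\Gs$ between $Y$ and $M$ contains
$N(Y)$ if $M\in(Y,B)$, and it contains $N(X)$ if $M\in(A,X)$. But
$w(N(Y))<w(Y)$ and $w(N(X))<w(X)\le w(Y)$, which contradicts Lemma
\ref{lem:return}. Therefore $M\in\Gamma$, and $M\in\Sigma$ by \eqref{eq:loc}.
\end{proof}

\subsection{Step 3: There is at most one convex arc}
Suppose that there are two. The zeros of $\kappa$ are isolated, so we can find
consecutive convex arcs $I=(X,P)$ and $I'=(P',Y)$. Here $P,P'\in\Gs^0$ and
$\kappa\le0$ on $[P,P']$; the case $P=P'$ is allowed. By reflection, we may
assume that $w(P)\le w(P')$. Put
\[
N=N(P),\qquad M=M(P,I),\qquad M'=M(P',I').
\]
We claim that
\begin{equation}\label{eq:three}
M\in(N,P),\qquad M'\in(P',N)\subset(P,N).
\end{equation}
The first inclusion follows from \eqref{eq:ord}, and so does the second when
$P=P'$. Let $P\neq P'$. There is no local minimum on $[P,P']$, so $N$ and
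$N(P')$ lie in $(P',P)$. Then $M'\in(P',P)$ by \eqref{eq:ord}, and
$M'\in(P,N)$ by (C2). This proves \eqref{eq:three}.

Since $N\notin\Sigma^0$, the set $\Sigma\setminus\{N\}$ is connected or empty.
Hence one of the open arcs $(P,N)$, $(N,P)$ is disjoint from $\Sigma$. That
arc does not contain all of $\Gamma$, because $\Sigma\neq\emptyset$.

\smallskip
\emph{Case 1: $(P,N)\cap\Sigma=\emptyset$.} By \eqref{eq:loc} and
\eqref{eq:three}, $M'\in(P',B)$ and $\kappa(M')<0$. Thus $Y\in(P',M')$, and
Lemma \ref{lem:inner} applies to $I'$. If $w(P')\geq w(Y)$, it gives
$M'\in\Sigma$, which is false. Otherwise it gives $M(Y,I')\in\Sigma$. But then
$w(Y)>w(P')\geq w(P)$ and $Y\in(P,N)$, so $M(Y,I')\in(P,N)$ by (C2). This is a
contradiction.

\smallskip
\emph{Case 2: $(N,P)\cap\Sigma=\emptyset$.} Now $M\in(A,P)$ and $\kappa(M)<0$.
Thus $X\in(M,P)$, and Lemma \ref{lem:inner} applies to $I$. If
$w(P)\geq w(X)$, it gives $M\in\Sigma$, which is false. Otherwise it gives
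$M(X,I)\in\Sigma$, whereas $M(X,I)\in(N,P)$ by (C2). This is again a
contradiction.

\smallskip
Therefore $\{\kappa>0\}$ is connected or empty.

\subsection{Step 4: The convex arc reaches both endpoints}
Assume (H3). If $\{\kappa>0\}$ were empty, both endpoints would satisfy (b).
Then $\Sigma=\Gamma$, and by \eqref{eq:loc} the function $w$ would have no
local minimum in $\Ob$, which is absurd. So $\{\kappa>0\}$ is an arc
$I=(X,Y)$.

Suppose that $Y\neq B$. Then $B$ satisfies (b), so $\Sigma=[B,R]$ for some
$R\in\Gamma$, possibly $R=B$. There is no local minimum on
$(Y,B]\cup\Sigma^0$. Hence $N:=N(Y)\in[R,Y)$. By \eqref{eq:ord},
$M:=M(Y,I)\in(N,Y)$, and this arc is disjoint from $\Sigma$. By
\eqref{eq:loc}, $M\in(A,X)$; in particular, $X\ne A$. So $A$ also satisfies
(b), and $R=A$. Then $N\in[A,M)\subset[A,X]$, where $w$ has no local minimum.
This contradiction shows that $Y=B$. By reflection, $X=A$. Theorem
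\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (ii) is Theorem \ref{thm:main} with $\Sigma=\Gamma$ and alternative (b)
at both endpoints.

For (i), condition (A5) gives $\n\cdot\e'\geq0$ on $\Gs^0$ for all
$\e'\in Con$. By continuity, this holds on $\Gs$ for all
$\e'\in\overline{Con}$. Since $Con$ is open, $\n\cdot\e>0$ on $\Gs$, which is
(H2). Taking $\e'=\bt_A$, we find $\sin(\theta-\theta(A))\geq0$, so
$\theta\geq\theta(A)$ near $A$. As the zeros of $\kappa$ are isolated, $A$
satisfies (a). The same argument applies to $B$. Finally, (H1) holds in the
three cases of (A6) with $\Sigma=\overline{\Gamma_2}\cup\{B\}$,
$\Sigma=\overline{\Gamma_1}\cup\{A\}$, and $\Sigma=\Gamma$, respectively.
\end{proof}

\section{Proof of Theorem \ref{thm:angle}}

For $P\in\Ob$, put $\e_P=(-\sin\Theta(P),\cos\Theta(P))$. Then
\begin{equation}\label{eq:sin}
\phi_{\e_P}=|D\phi|\sin\big(\Theta-\Theta(P)\big).
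\end{equation}
Thus $\phi_{\e_P}(P)=0$, and near $P$ the functions $\phi_{\e_P}$ and
$\Theta-\Theta(P)$ have the same sign. In particular, $P$ is a local extremum
point of one exactly when it is a local extremum point of the other, and they
have the same ascending and descending directions at $P$.

By Lemma \ref{lem:ext}(i)--(ii), $\phi_{\e_P}$ cannot have a local extremum
with value zero in $\Omega\cup\Gs^0$. So all local extrema of $\Theta$ lie in
$K$. By monotonicity, the extreme values of $\Theta$ on $K$ are $\Theta(A)$
and $\Theta(B)$. This proves (i). It also shows that Lemma \ref{lem:cut}
applies to $\Theta$, and that all cuts of $\Theta$ end in $K$.

Suppose that $\kappa(P)=0$ at some $P\in\Gs^0$. Since $\e_P=\bt(P)$, Lemma
\ref{lem:sectors}(ii) gives three cuts of $\Theta$ from $P$ that are
alternately ascending and descending. By (C1), their ends $X_1,X_2,X_3\in K$
occur in this order along $\Gamma$. The numbers $\Theta(X_j)-\Theta(P)$
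alternate in sign, contrary to the monotonicity of $\Theta|_K$. So $\kappa$
has no zero. Since $\kappa=d\Theta/ds$, assertion (ii) follows. By
\eqref{eq:det}--\eqref{eq:H}, we also get (iii) on $\Gs^0$.

Finally, suppose that $H(P)=0$ at some $P\in\Omega$. Lemma \ref{lem:sectors}
gives four cuts of $\Theta$ from $P$, alternately ascending and descending.
The two ascending cuts meet only at $P$. Indeed, otherwise their union would
contain a Jordan curve enclosing the initial segment of one of the descending
cuts, and that cut could not reach $\partial\Omega$. So the ascending cuts
together divide $\Omega$ into two domains, each containing one descending cut.
One of the descending cuts therefore ends on the subarc of $\Gamma$ between
the ends of the ascending cuts. This again contradicts the monotonicity of
$\Theta|_K$. By \eqref{eq:det}, assertion (iii) follows. \qed

\section{Applications to the Reflection Problems}

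In both problems, $\tw\in(0,\frac\pi2)$ is the wedge angle, and
\[
\Lambda=\{\xi:\ \xi_2>\max(0,\xi_1\tan\tw)\},\qquad \nw=(-\sin\tw,\cos\tw)
\]
are the flow region and the normal to the wedge pointing into it. The vertex
is now the origin. Thus $\xi$ must be replaced by $\xi-\vv$ in the formulas of
\S 3, where $\vv$ is the velocity ahead of the shock. All boundary arcs are
taken closed.

\subsection{Shock reflection-diffraction problem}
The incident shock meets the wedge at $P_0$. State (1) behind it has potential
$\varphi_1$ and velocity $\vv_1=(u_1,0)$, with $u_1>0$. For $\tw$ above the
detachment angle, the weak state (2) has potential $\varphi_2$ and velocity
$\vv_2=u_2(1,\tan\tw)$, with $u_2>0$. It is joined to state (1) across the
line $S_1=\{\varphi_1=\varphi_2\}$ through $P_0$.

By a \emph{regular reflection solution} we mean a weak solution with
properties (i)--(iii) of \cite[Definition 7.2]{CFX}. These prescribe the
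structure of the solution, the ellipticity, and the entropy condition. With
$\phi=\varphi-\varphi_1$, they provide the following facts.
\begin{enumerate}[\rm (R1)]
\item The domain $\Omega\subset\Lambda$ is bounded by the Jordan curve formed,
counterclockwise, by $\Gs=[P_1,P_2]$, the segment $\Gsy=[P_2,P_3]$ of the
negative $\xi_1$-axis, the segment $\Gw=[P_3,P_4]$ of the wedge, and
$\Gso=[P_4,P_1]$. Here $P_3$ is the vertex. In the supersonic case, $\Gso$ is
the arc of the sonic circle of state (2) between the wedge and $S_1$, on which
$\varphi_2\le\varphi_1$. Otherwise $\Gso=\{P_0\}$.
\item $\phi\in C^1(\Ob)$. In $\Ob\setminus(\Gso\cup\{P_2,P_3\})$, it is $C^2$
and the equation is elliptic. The curve $\Gs^0$ is $C^2$. The Rankine-Hugoniot
and entropy conditions with state (1) hold on $\Gs$.
\item The normal derivative of $\varphi$ vanishes on $\Gsy\cup\Gw$, and
$(\varphi,D\varphi)=(\varphi_2,D\varphi_2)$ on $\Gso$.
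\end{enumerate}
Such a solution is \emph{admissible} if it also has properties (iv)--(v) of
that definition:
\begin{gather}
\varphi_2\le\varphi\le\varphi_1\quad\text{in }\Omega,\label{eq:order}\\
\phi_{\e_{S_1}}\geq0,\quad\phi_{\xi_2}\geq0\quad\text{on }\Gs,\qquad
\text{where }\
\e_{S_1}=\frac{(-u_2\tan\tw,\ u_2-u_1)}{|\vv_2-\vv_1|}.\label{eq:mono}
\end{gather}

\begin{thm}\label{thm:RR}
Every regular reflection solution is admissible. Its shock satisfies
$\kappa>0$ on $\Gs\setminus\{P_1\}$, and $\det D^2\phi<0$ in
$\Omega\cup\Gs^0$.
\end{thm}

\begin{proof}
The proof has four steps.

\smallskip
{\bf 1.} Framework (B) holds with $A=P_1$ and $B=P_2$. Indeed, the shock is
$C^1$ up to its endpoints because $\n=D\phi/|D\phi|$. Moreover, $D\phi$ is not
constant, since $\phi_{\xi_2}$ is zero on $\Gsy$ and positive on $\Gso$.

Let $w=\phi_{\nw}$. By (R3),
\[
w=w_*:=u_1\sin\tw>0\qquad\text{on }\Gw\cup\Gso .
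\]
At $P_2$ we have $\phi_{\xi_2}=0$, so $\n=(\pm1,0)$. Since
$(P_2-\vv_1)\cdot\n>0$ by \eqref{eq:Q}, it follows that $\n=(-1,0)$. Hence
$w(P_2)=q\sin\tw>0$. By Lemma \ref{lem:ext}, $w$ has no local extremum in
$\Omega\cup\Gsy^0$. So its minimum over $\Ob$ either equals $w_*$ or is
attained on $\Gs$. Lemma \ref{lem:pos} gives $w>0$ on $\Ob$.

\smallskip
{\bf 2.} It follows that $D\phi\ne0$, and that $\Theta$ can be chosen with
values in $(\tw,\tw+\pi)$. Then $\Theta=\pi$ on $\Gsy$. On $\Gso$, we have
$D\phi=\vv_2-\vv_1$, so $\Theta$ is a constant $\theta_A\in(\tw,\pi)$ there.

At $P\in\Gw^0$, the vector $\e_P$ of \S 5 is not normal to the wedge, because
$D\phi(P)\cdot\nw\neq0$. By Lemma \ref{lem:ext}(iii) and \eqref{eq:sin},
$\Theta$ has no local extremum on $\Gw^0$. Theorem \ref{thm:angle} therefore
applies with $K=\Gsy\cup\Gso$. It gives
\[
\kappa>0\ \text{ on }\Gs^0,\qquad
\theta_A<\Theta<\pi\ \text{ and }\ \det D^2\phi<0\ \text{ in }\Omega\cup\Gs^0 .
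\]
Since $\e_{S_1}=(-\sin\theta_A,\cos\theta_A)$, we obtain
\begin{equation}\label{eq:strict}
\phi_{\e_{S_1}}=|D\phi|\sin(\Theta-\theta_A)>0,\qquad
\phi_{\xi_2}=|D\phi|\sin\Theta>0\qquad\text{in }\Omega\cup\Gs^0 .
\end{equation}
This implies \eqref{eq:mono}.

\smallskip
{\bf 3.} We next show that $w\le w_*$. By Lemma \ref{lem:ext}, $w$ has no
local maximum in $\Omega\cup\Gs^0\cup\Gsy^0$. At $P_2$ we have $\bt=(0,-1)$
and $(P_2-\vv_1)\cdot\bt=0$, so $\h\cdot\nw=-q\cos\tw<0$. By \eqref{eq:H} and
the continuity of $\h$, we get $dw/ds=\kappa\,\h\cdot\nw<0$ on $\Gs^0$ near
$P_2$. Thus $P_2$ is not a maximum point either, and $0<w\le w_*$ on $\Ob$.

The affine function $\varphi_1-\varphi_2$ vanishes at $P_1$. Its derivative
along the shock is $q(P_1)\sin(\theta-\theta_A)\geq0$. Hence
$\varphi_2\le\varphi_1=\varphi$ on $\Gs$. On $\Gso$ we have
$\varphi=\varphi_2\le\varphi_1$. A ray from a point of $\Omega$ in the
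direction $\nw$ stays in $\Lambda$, so it first meets $\partial\Omega$ on
$\Gs\cup\Gso$. Along this ray,
\[
\partial_{\nw}(\varphi-\varphi_1)=w>0,\qquad
\partial_{\nw}(\varphi-\varphi_2)=w-w_*\le0 .
\]
This proves \eqref{eq:order}, and $\varphi$ is admissible.

\smallskip
{\bf 4.} It remains to consider $P_2$. For an admissible solution, the even
extension of $\phi$ across the $\xi_1$-axis is $C^\infty$ up to the extended
shock near $P_2$; see \cite[Theorem 7.1(i)]{CFX}, which is based on
\cite{CF2}. The equation is elliptic at $P_2$ by
\cite[Definition 7.2(ii)]{CFX}. So the local Lemma \ref{lem:sectors}(ii)
applies to the extension. If $\kappa(P_2)=0$, it gives three ordered
directions at $P_2$ along which $\phi_{\xi_2}$ has alternating signs. But by
\eqref{eq:strict}, the extended $\phi_{\xi_2}$ has the sign of $\xi_2$, which
changes only once. Hence $\kappa(P_2)\neq0$, and $\kappa(P_2)>0$ by
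continuity.
\end{proof}

\begin{rem}
The point $P_1$ must be excluded. In the supersonic case, the shock is $C^2$
across $P_1$ and is straight beyond it \cite[Theorem 7.1(i)]{CFX}, so
$\kappa(P_1)=0$.
\end{rem}

\begin{rem}
Chen-Feldman-Xiang \cite{CFX2} state, with an outline of the proof, that the
admissible solution is unique for each wedge angle above the detachment angle
(above the critical angle if $u_1$ exceeds the sound speed of state (1)). By
Theorem \ref{thm:RR}, that result extends to the class of all regular
reflection solutions. None of our proofs depends on \cite{CFX2}.
\end{rem}

\subsection{Prandtl-Meyer reflection problem}
A supersonic state with potential $\varphi_\infty$ and velocity
$\vv_\infty=(u_\infty,0)$, $u_\infty>0$, meets a wedge whose angle is below
the detachment angle. Two constant states $\varphi_{\mathcal N}$ and
$\varphi_{\mathcal O}$ satisfy the slip condition on the wedge. They are
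joined to $\varphi_\infty$ across straight shocks $S_{\mathcal N}$ and
$S_{\mathcal O}$. The first is parallel to the wedge. The second leaves the
vertex into $\Lambda$, with inclination $\omega\in(\tw,\pi)$.

By a \emph{Prandtl-Meyer solution} we mean a weak solution with properties
(i)--(iv) of \cite[Definition 7.10]{CFX}. Put $\phi=\varphi-\varphi_\infty$.
The boundary of $\Omega$ consists, counterclockwise, of $\Gs=[A,B]$, a sonic
arc $\Gso^{\mathcal O}$, a segment $\Gw$ of the wedge, and a sonic arc
$\Gso^{\mathcal N}$. In the subsonic and sonic cases, $\Gso^{\mathcal O}$
reduces to the vertex. The function $\phi$ is in $C^1(\Ob)$. Away from the
sonic arcs, it is $C^2$ and the equation is elliptic. The curve $\Gs^0$ is
$C^2$, and the Rankine-Hugoniot and entropy conditions hold on $\Gs$. The slip
condition holds on $\Gw$. On each sonic arc, $D\varphi$ agrees with the
gradient of the corresponding constant state.

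The solution is \emph{admissible} if it also has property (v) of that
definition, which in our notation reads
\begin{equation}\label{eq:monoPM}
\phi_{\bt_A}\geq0,\qquad\phi_{\bt_B}\geq0\qquad\text{in }\Omega .
\end{equation}

\begin{thm}\label{thm:PM}
Every Prandtl-Meyer solution is admissible. Its shock satisfies $\kappa>0$ on
$\Gs^0$, and $\det D^2\phi<0$ in $\Omega\cup\Gs^0$.
\end{thm}

\begin{proof}
On the two sonic arcs, $D\phi$ is a nonzero constant vector, normal to
$S_{\mathcal N}$ and to $S_{\mathcal O}$ respectively. These lines are not
parallel, so $D\phi$ is not constant in $\Omega$, and Framework (B) holds. On
the whole fixed boundary, $w=\phi_{\nw}$ equals $u_\infty\sin\tw>0$. By Lemmas
\ref{lem:ext}(i) and \ref{lem:pos}, $w>0$ on $\Ob$. Choose $\Theta$ with
values in $(\tw,\tw+\pi)$.

On $\Gso^{\mathcal N}$ we have $\Theta=\tw+\frac\pi2$. At $B$, the normal is
$\n=\pm(-\sin\omega,\cos\omega)$. Since $S_{\mathcal O}$ contains $B$ and
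issues from the origin, \eqref{eq:Q} gives
$-\vv_\infty\cdot\n=(B-\vv_\infty)\cdot\n>0$. So the sign is plus, and
$\Theta=\omega+\frac\pi2$ on $\Gso^{\mathcal O}$. In particular,
$0<\Theta(B)-\Theta(A)<\pi$.

As in Step 2 of the proof of Theorem \ref{thm:RR}, $\Theta$ has no local
extremum on $\Gw^0$. Apply Theorem \ref{thm:angle} with
$K=\Gso^{\mathcal O}\cup\Gso^{\mathcal N}$. It gives the assertions on
$\kappa$ and $\det D^2\phi$, and $\Theta(A)<\Theta<\Theta(B)$ in $\Omega$.
Consequently
\[
\phi_{\bt_A}=|D\phi|\sin\big(\Theta-\Theta(A)\big)>0,\qquad
\phi_{\bt_B}=|D\phi|\sin\big(\Theta(B)-\Theta\big)>0
\]
in $\Omega$, which proves \eqref{eq:monoPM}.
\end{proof}

\end{document}
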